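\documentclass[11pt,oneside]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{indentfirst}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{theoA}{Theorem A}
\numberwithin{equation}{section}
\newcommand\ud{\underline}
\newcommand\cN{\mathcal N}

\begin{document}
\setlength{\baselineskip}{16pt}

\begin{center}
{\Large\bf A short proof of convergence for a diffusive prey-predator}\\[2mm]
{\Large\bf model with different free boundaries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract.} We consider the Lotka-Volterra prey-predator system in which each species spreads through its own Stefan type free boundary. Wang and Zhang proved that, when both species spread and predation is sufficiently weak, the solution tends to the coexistence state uniformly on $[0,k_0t]$ for every $k_0$ below two semi-wave speeds. We prove this theorem, with an exponential rate, by comparison with two explicit functions. The proof needs no result on the long time behavior of a single species, no iteration and no Liouville theorem. The same method gives their estimates of asymptotic speeds, in a form valid for finite moving parameters. An appendix contains a short proof of global existence and uniqueness.
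\end{quote}

\section{Introduction}

When a predator invades the habitat of its prey and both enlarge their ranges, one wants to know on what region the two populations come into balance. Wang and Zhang \cite{WZ} studied this question for the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t-du_{xx}=u(a-u-bv), &t>0,\ 0<x<g(t),\\[.5mm]
v_t-v_{xx}=v(1-v+cu), &t>0,\ 0<x<h(t),\\[.5mm]
u_x(t,0)=v_x(t,0)=0, &t\ge0,\\[.5mm]
u=0\ \text{ for } x\ge g(t),\quad v=0\ \text{ for } x\ge h(t), &t\ge0,\\[.5mm]
g'(t)=-\beta u_x(t,g(t)),\quad h'(t)=-\mu v_x(t,h(t)),\ \ &t\ge0,\\[.5mm]
(u,v,g,h)=(u_0,v_0,g_0,h_0), &t=0.
\end{array}\right.
\end{equation}
Here $u$ and $v$ are the densities of prey and predator, and $g$ and $h$ are their fronts. All constants are positive, $h_0\le g_0$, and
\begin{equation}\label{data}
\left\{\begin{array}{l}
u_0\in C^2([0,g_0]),\quad u_0'(0)=u_0(g_0)=0,\quad u_0>0\ \text{ in } [0,g_0),\\[.5mm]
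v_0\in C^2([0,h_0]),\quad v_0'(0)=v_0(h_0)=0,\quad v_0>0\ \text{ in } [0,h_0).
\end{array}\right.
\end{equation}
The fronts increase to limits $g_\infty,h_\infty\le\infty$. Let $k(\nu,D,\theta)$ be the speed of the logistic semi-wave with moving parameter $\nu$, diffusion rate $D$ and growth rate $\theta$; see \eqref{sw} below. For $a>b(1+ac)$ put
\[
\theta_0=a-b(1+ac),\quad \ud k_\beta=k(\beta,d,\theta_0),\quad \ud k_\mu=k(\mu,1,1),\quad
A=\frac{a-b}{1+bc},\quad B=\frac{1+ac}{1+bc}.
\]
The main convergence theorem of \cite{WZ}, Theorem 4.4 there, states that if $g_\infty=h_\infty=\infty$, then $(u,v)\to(A,B)$ uniformly on $[0,k_0t]$ for every $0<k_0<\min\{\ud k_\beta,\ud k_\mu\}$. Our aim is to prove it directly.

The proof in \cite{WZ} adapts an argument of Wang \cite{W} for the competition model of Guo and Wu \cite{GW}. It starts from three results: the spreading speed of the logistic free boundary problem \cite{DLin}, the convergence of its solutions to a shifted semi-wave (a half-line version of the theorem of Du, Matsuzawa and Zhou \cite{DMZ}), and the locally uniform convergence of $(u,v)$. Upper and lower bounds for $u$ and $v$ are then improved in turn, infinitely often, on shrinking cones. Liu \cite{Liu} treated a ratio-dependent model by the same semi-wave convergence theorem and another iteration. For Cauchy problems it is now usual to replace the iteration by passing to an entire solution and proving a Liouville theorem with a Lyapunov function; see \cite{DGM,DGGS} and the recent note \cite{Jin}. That method presupposes a positive lower bound, which for \eqref{P} would again come from the single species theory.

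We replace all these ingredients by two comparisons. The first is with a semi-wave whose amplitude grows logistically and whose speed is proportional to its amplitude. Multiples of semi-waves have served as barriers since \cite{DLin}, and time-dependent amplitudes, in the manner of Fife and McLeod \cite{FM}, appear in \cite{DMZ}. Those lower solutions are applied once the solution is known to be near its carrying capacity. Our observation is that the amplitude may start arbitrarily small, so that positivity on one long interval at one time is enough. The second comparison bounds $|u-A|$ and $|v-B|$ simultaneously by a multiple of $e^{-\lambda kt}\cosh\lambda x$. It combines the classical contracting rectangles \cite{RS,Br} with an exponential barrier in a cone, which \cite{WZ} uses for one component at a time.

Section 2 contains an identity for semi-waves and a comparison lemma, and Section 3 proves the theorem. The rest of the paper is not needed for that proof. In Section 4 we derive the speed estimates of \cite[Section 6]{WZ}, and Section 5 is a short discussion. The appendix treats existence, uniqueness and regularity, so that no result of \cite{WZ} is assumed.

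\section{Preliminaries}

Throughout, $(u,v,g,h)$ is the global classical solution of \eqref{P}. Thus $g\in C^1$, and $u$ is continuous, positive for $0\le x<g(t)$ and of class $C^{1,2}$ on $\{t>0,\ 0\le x\le g(t)\}$; the same holds for $(v,h)$. Derivatives at a front are taken from the left, and $o(1)$ denotes a function of $t$ alone which tends to zero as $t\to\infty$.

Let $\gamma=\min\{a,1/2\}$ and $K=\|u_0\|_\infty+\|v_0\|_\infty/(2c)$. Then
\begin{equation}\label{up}
u\le\bar u:=a+Ke^{-\gamma t},\qquad v\le\bar v:=1+ac+2cKe^{-\gamma t}
\end{equation}
by the maximum principle, because $\bar u'>\bar u(a-\bar u)$ and $\bar v'>\bar v(1-\bar v+c\bar u)$.

The speeds in the theorem are defined by the semi-wave problem
\begin{equation}\label{sw}
\left\{\begin{array}{l}
Dq''-kq'+q(\theta-q)=0,\quad q'>0\quad\text{in } [0,\infty),\\[.5mm]
q(0)=0,\quad \nu q'(0)=k,\quad q(\infty)=\theta,\quad 0<k<2\sqrt{D\theta}.
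\end{array}\right.
\end{equation}

\begin{prop}[\cite{BDK,DLin}]\label{p1}
For $\nu,D,\theta>0$ there is exactly one pair $(q,k)$ satisfying \eqref{sw}. The number $k=k(\nu,D,\theta)$ increases strictly with $\nu$ and with $\theta$, and tends to $2\sqrt{D\theta}$ as $\nu\to\infty$.
\end{prop}

Before Section 4 this proposition serves only as the definition of $k$. The function $Dq'-kq$ is decreasing and bounded below, so $q'$ has a limit at infinity, which is zero since $q$ is bounded. Hence the positive function $r=q'/q$ satisfies $r(\infty)=0$. Since $r(0+)=\infty$ and $q(\infty)=\theta$, we also have
\[
\kappa:=\inf_{y>0}\big(kr(y)+q(y)\big)>0 .
\]

At points where a function $z$ is positive, set
\[
\cN_\theta z=\frac{z_t-Dz_{xx}}{z}-(\theta-z).
\]
Let $z=\eta(t)\chi(t,x)q(s(t)-x)$ with $\eta,\chi>0$. Using $Dq''/q=kr-\theta+q$ and $\nu q'(0)=k$, we find
\begin{gather}
\cN_\theta z=\frac{\eta'}\eta+\frac{\chi_t-D\chi_{xx}}\chi-\Big(k-s'-2D\frac{\chi_x}\chi\Big)r-(1-\eta\chi)q,\label{id}\\
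s'+\nu z_x=s'-k\eta\chi\quad\text{at } x=s(t),\label{id2}
\end{gather}
where $q$ and $r$ are evaluated at $s(t)-x$.

We need the usual comparison principle (cf. \cite{DLin}) only with strict inequalities, where it is a matter of calculus.

\begin{lem}\label{cp}
Let $\ell\ge0$. For $i=1,2$ and $t\ge T$, let $s_i(t)>\ell t$ be a $C^1$ function, and let $z_i$ be $C^{1,2}$ for $\ell t\le x\le s_i(t)$, positive for $\ell t\le x<s_i(t)$ and zero for $x\ge s_i(t)$. Suppose that

{\rm(a)} $\cN_\theta z_1<\cN_\theta z_2$ wherever $z_1$ and $z_2$ are both positive;

{\rm(b)} $s_1'+\nu z_{1x}(t,s_1)<s_2'+\nu z_{2x}(t,s_2)$;

{\rm(c)} at each point of the line $x=\ell t$, either $z_1<z_2$ or $z_{1x}>z_{2x}$.

\noindent If $z_1<z_2$ on $[\ell t,s_1(t)]$ for $t=T$, then this holds for all $t\ge T$. In particular, $s_1<s_2$.
\end{lem}

{\bf Proof}. Otherwise there is a first time $t_0>T$ at which $Z=z_2-z_1$ vanishes at some $x_0\in[\ell t_0,s_1(t_0)]$. If $x_0=\ell t_0$, then $Z_x\ge0$ there, contrary to (c). If $x_0$ is an interior point, then $z_1=z_2>0$ and $Z_t\le0\le Z_{xx}$ there, contrary to (a). If $x_0=s_1(t_0)$, then $s_2-s_1$ reaches zero for the first time at $t_0$. So $s_2'\le s_1'$ and $Z_x\le0$ there, contrary to (b). \hfill$\Box$

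\section{Long time behavior of $(u,v)$}

From now on $(w,\rho,D,\nu)$ stands for either $(u,g,d,\beta)$ or $(v,h,1,\mu)$.

The idea of the first lemma is visible in \eqref{id} and \eqref{id2} when $\chi=1$. The function $\eta q(s-x)$ satisfies the Stefan condition if $s'=k\eta$, and then $\cN_\theta z=\eta'/\eta-(1-\eta)(kr+q)$. Thus an amplitude $\eta<1$, however small, may grow at the relative rate $\kappa(1-\eta)$ while $\cN_\theta z\le0$. The factor $\chi$ will only correct the sign of $z_x$ at $x=0$.

\begin{lem}\label{low}
Let $\theta>0$ and $k=k(\nu,D,\theta)$. If $\rho(t)\to\infty$ and $\cN_\theta w\ge-o(1)$ for $0\le x<\rho(t)$, then
\[
\liminf_{t\to\infty}\min_{[0,\,k't]}w(t,\cdot)\ge\theta\qquad\text{for all }\ 0<k'<k.
\]
\end{lem}

{\bf Proof}. Fix $\sigma\in(0,1)$ with $\sigma^2k>k'$, and then $\delta\in(0,1)$ so small that
\begin{equation}\label{del}
e^{-\delta}>\sigma,\qquad \sigma^2k+2D\delta<\sigma k,\qquad (D+2)\delta<(1-\sigma)\kappa .
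\end{equation}
Take $L>0$ such that $r<\delta$ in $[L,\infty)$, and $T>0$ such that $\rho(T)>L$ and $\cN_\theta w\ge-\delta$ for $t\ge T$. Let $(\eta,s)$ solve
\begin{equation}\label{ode}
\eta'=\delta\eta(\sigma-\eta),\qquad s'=\sigma k\eta,\qquad t\ge T,
\end{equation}
with $s(T)=L$ and with $\eta(T)\in(0,\sigma)$ so small that $\theta\eta(T)<w(T,\cdot)$ on $[0,L]$. Then $\eta$ increases to $\sigma$, and $s(t)/t\to\sigma^2k$. Define
\[
z(t,x)=\eta(t)\chi(x)q(s(t)-x),\qquad \chi(x)=\exp(-\delta e^{-x}),\qquad 0\le x\le s(t).
\]
We have $\sigma<\chi<1$, $\chi'/\chi=\delta e^{-x}\le\delta$ and $\chi''/\chi\ge-\delta$. By \eqref{id} and \eqref{del},
\begin{equation}\label{sub}
\cN_\theta z\le(D+1)\delta-(1-\sigma)(kr+q)<-\delta\le\cN_\theta w .
\end{equation}
At the front, $s'+\nu z_x=k\eta(\sigma-\chi)<0$ by \eqref{id2}. At $x=0$ we have $z_x=(\delta-r(s))z>0=w_x$. Finally, $z<w$ on $[0,L]$ at time $T$. Lemma \ref{cp} with $\ell=0$ gives $w>z$ for $t\ge T$ and $0\le x\le s(t)$. Therefore, for large $t$,
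\[
\min_{[0,\,k't]}w(t,\cdot)\ge\sigma\eta(t)\,q(s(t)-k't),
\]
and the right-hand side tends to $\sigma^2\theta$. Let $\sigma\to1$. \hfill$\Box$

\medskip
The second lemma turns any positive lower bound in a cone into convergence.

\begin{lem}\label{conv}
Let $bc<1$, and let $m,k',T>0$ be such that $u,v\ge m$ for $t\ge T$ and $0\le x\le k't$. Then there are $C,\lambda>0$ such that, in the same region,
\[
|u-A|+|v-B|\le Ce^{-\lambda(k't-x)}.
\]
\end{lem}

{\bf Proof}. Extend $u$ and $v$ evenly in $x$; by the Neumann condition they are $C^{1,2}$ for $|x|\le k't$. Put $\omega=\sqrt{bc}<1$, $U=(u-A)/\sqrt b$ and $V=(v-B)/\sqrt c$. Since $A+bB=a$ and $B-cA=1$,
\begin{equation}\label{UV}
U_t-dU_{xx}=-u(U+\omega V),\qquad V_t-V_{xx}=-v(V-\omega U).
\end{equation}
Choose $\lambda>0$ with $\lambda k'+\max\{d,1\}\lambda^2<m(1-\omega)$, and let
\[
E(t,x)=Me^{-\lambda k't}\cosh\lambda x .
\]
The functions $U,V$ are bounded, and $E\ge M/2$ on $|x|=k't$. So for large $M$ the inequality $\max\{|U|,|V|\}<E$ holds on the base and on the sides of the region $\{t\ge T,\ |x|\le k't\}$.

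Suppose that it fails somewhere in this region. At the first such time there is a point with $|x|<k't$ at which $|U|,|V|\le E$ and one of the four functions $\pm U,\pm V$, say $W$, equals $E$. At this point $(W-E)_t\ge0\ge(W-E)_{xx}$. On the other hand, with the corresponding $D\in\{d,1\}$, \eqref{UV} gives
\[
W_t-DW_{xx}\le-m(1-\omega)E<-(\lambda k'+D\lambda^2)E=E_t-DE_{xx},
\]
a contradiction. It remains to note that $E\le Me^{-\lambda(k't-x)}$ for $x\ge0$. \hfill$\Box$

\medskip
We can now prove \cite[Theorem 4.4]{WZ}, with a rate. The hypothesis $b<\min\{a,1/c\}$, also listed there, follows from $a>b(1+ac)$.

\begin{theo}\label{main}
Let $a>b(1+ac)$ and $g_\infty=h_\infty=\infty$. For every $0<k_0<\min\{\ud k_\beta,\ud k_\mu\}$ there are $C,\varepsilon>0$ such that
\begin{equation}\label{lim}
\max_{[0,\,k_0t]}\big(|u(t,\cdot)-A|+|v(t,\cdot)-B|\big)\le Ce^{-\varepsilon t}\qquad\text{for all large } t.
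\end{equation}
\end{theo}

{\bf Proof}. By \eqref{P} and \eqref{up}, $\cN_{\theta_0}u=b(1+ac-v)\ge-o(1)$ and $\cN_1v=cu\ge0$. Lemma \ref{low} yields
\begin{equation}\label{pers}
\liminf_{t\to\infty}\min_{[0,\,k't]}u\ge\theta_0\ \ \text{ if } 0<k'<\ud k_\beta,\qquad
\liminf_{t\to\infty}\min_{[0,\,k't]}v\ge1\ \ \text{ if } 0<k'<\ud k_\mu .
\end{equation}
Take $k_0<k'<\min\{\ud k_\beta,\ud k_\mu\}$. As $bc<1$, Lemma \ref{conv} applies with $m=\frac12\min\{\theta_0,1\}$ and gives \eqref{lim} with $\varepsilon=\lambda(k'-k_0)$. \hfill$\Box$

\section{Estimates of asymptotic speeds}

In this section $a>b(1+ac)$. We write $\theta_1=1+c\theta_0=(1+ac)(1-bc)$ and
\[
\bar k_\beta=k(\beta,d,a),\quad k_1=k(\beta,d,a-b),\quad \bar k_\mu=k(\mu,1,1+ac),\quad k_2=k(\mu,1,\theta_1).
\]
By Proposition \ref{p1}, $\ud k_\beta<k_1<\bar k_\beta$ and $\ud k_\mu<k_2<\bar k_\mu$. Upper bounds come from a constant amplitude greater than one, as in \cite{DLin}.

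\begin{lem}\label{upp}
Let $0\le\ell\le k=k(\nu,D,\theta)$. Suppose that $\rho(t)>\ell t$ for large $t$, and that $w\le\theta+o(1)$ and $\cN_\theta w\le o(1)$ for $\ell t\le x<\rho(t)$. Then $\limsup_{t\to\infty}\rho(t)/t\le k$.
\end{lem}

{\bf Proof}. Let $\sigma>1$, $s=\sigma^2kt+L$ and $z=\sigma q(s-x)$. By \eqref{id} and \eqref{id2}, $\cN_\theta z\ge(\sigma-1)\kappa$, and $s'+\nu z_x>0$ at the front. Take $T$ so large that, for $t\ge T$, we have $\rho(t)>\ell t$, and $\cN_\theta w<(\sigma-1)\kappa$ and $w<\sqrt\sigma\,\theta$ in $[\ell t,\rho(t))$. Then take $L>\rho(T)$ with $\sigma q(L-\rho(T))>\sqrt\sigma\,\theta$. Now $w<z$ on the line $x=\ell t$ and on $[\ell T,\rho(T)]$ at time $T$. Hence $\rho<s$ by Lemma \ref{cp}, and we let $\sigma\to1$. \hfill$\Box$

\begin{theo}\label{speed}
Let $g_\infty=h_\infty=\infty$.

{\rm(i)} As $t\to\infty$, all limit points of $g(t)/t$ lie in $[\ud k_\beta,\bar k_\beta]$, and those of $h(t)/t$ lie in $[\ud k_\mu,\bar k_\mu]$.

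{\rm(ii)} If $\bar k_\beta<\ud k_\mu$, then $\limsup g(t)/t\le k_1$ and $h(t)/t\to\ud k_\mu$. Moreover, $v\to1$ uniformly on $[k't,k''t]$ whenever $k_1<k'<k''<\ud k_\mu$.

{\rm(iii)} If $\bar k_\mu<\ud k_\beta$, then $\liminf h(t)/t\ge k_2$, and for every $0<k_0<k_2$ we have \eqref{lim} and $\liminf\min_{[0,k_0t]}v\ge\theta_1$. Moreover, $g(t)/t\to\bar k_\beta$, and $u\to a$ uniformly on $[k't,k''t]$ whenever $\bar k_\mu<k'<k''<\bar k_\beta$.
\end{theo}

{\bf Proof}. (i) The lower bounds follow from \eqref{pers}. The upper bounds follow from Lemma \ref{upp} with $\ell=0$ and \eqref{up}, since $\cN_au=-bv$ and $\cN_{1+ac}v=c(u-a)$.

For the other parts we use the following remark (compare the proof of \cite[Theorem 6.2]{WZ}). Let $\ell>0$, and suppose that for large $t$ we have $\rho(t)>\ell t$ and $\cN_\theta w=0$ in $[\ell t,\rho(t))$. Then, for some $C$ and all large $t$,
\begin{equation}\label{tail}
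w\le\theta+Ce^{-\ell(x-\ell t)/D}\qquad\text{for } x\ge\ell t .
\end{equation}
Indeed, the exponential solves the heat equation, so the right-hand side is an upper solution of the logistic equation. For large $C$ it exceeds $w$ at the starting time and on both lateral boundaries.

(ii) By (i) and \eqref{pers}, $v\ge1-o(1)$ on $[0,g(t)]$. Hence $\cN_{a-b}u=b(1-v)\le o(1)$, and comparison with a logistic ODE gives $u\le a-b+o(1)$. By Lemma \ref{upp}, $\limsup g(t)/t\le k_1$. If $k_1<\ell<k'$, then $u=0$ for $x\ge\ell t$ and large $t$, so \eqref{tail} gives $v\le1+o(1)$ for $x\ge k't$. Together with \eqref{pers} this proves the limit of $v$. Lemma \ref{upp}, applied in $x\ge k't$, gives $\limsup h(t)/t\le\ud k_\mu$.

(iii) Now $u\ge\theta_0-o(1)$ on $[0,h(t)]$, so $\cN_{\theta_1}v=c(u-\theta_0)\ge-o(1)$. The first assertions follow from Lemmas \ref{low} and \ref{conv}, since $k_2<\ud k_\beta$.

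For the prey we repeat the construction of Lemma \ref{low} ahead of the predator, with $\theta=a$ and $k=\bar k_\beta$. Fix $\bar k_\mu<\ell<\ell'<\min\{k',\ud k_\beta\}$. Take $\sigma\in(0,1)$ with $\sigma^2k>k''$, then $\delta\in(0,1)$ as in \eqref{del}, and $N\ge1$ with $e^{-N}<\min\{\sigma,\theta_0/a\}$. For large $T$ and $t\ge T$, we have $v=0$ for $x\ge\ell t$ and $u>ae^{-N}$ on $[0,\ell't]$. Solve \eqref{ode} with $\eta(T)=e^{-N}$ and $s(T)=\ell'T$, and put
\[
z=\eta\chi q(s-x),\qquad \chi=\exp\big(-Ne^{-\delta(x-\ell t)/N}\big),\qquad \ell t\le x\le s(t).
\]
Here $\chi<1$, $\chi_t\le0$, $\chi_x/\chi\le\delta$ and $\chi_{xx}/\chi\ge-\delta$, so \eqref{sub} still holds. The function $s'-\ell$ depends only on $t-T$ and has a positive limit. Thus $s(t)-\ell t\ge(\ell'-\ell)T-C$ with $C$ independent of $T$. For large $T$ we therefore have $s(t)>\ell t$ and $\chi(t,s(t))>\sigma$, whence $s'+\nu z_x<0$ at the front. Also $z<ae^{-N}<u$ when $t=T$ or $x=\ell t$. By Lemma \ref{cp}, $u>z$, and so $\liminf\min_{[k't,k''t]}u\ge\sigma a$. Letting $\sigma\to1$ and using \eqref{tail}, we get $u\to a$ on $[k't,k''t]$. Since $k''<\bar k_\beta$ is arbitrary, (i) gives $g(t)/t\to\bar k_\beta$. \hfill$\Box$

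\medskip
Theorems 6.1--6.3 of \cite{WZ} concern large $\beta$ and $\mu$, and then both species spread. To see this, put $I(t)=2bcK(1-e^{-\gamma t})/\gamma$. By \eqref{up}, $(e^{I}u,g)$ is an upper solution of the logistic free boundary problem with growth rate $\theta_0$ and moving parameter $\beta e^{-I(\infty)}$. The same is true of $(v,h)$ with growth rate $1$ and moving parameter $\mu$. For fixed initial data, the logistic front tends to infinity once the moving parameter is large \cite[Section 3]{DLin}.

By Proposition \ref{p1}, as $\beta,\mu\to\infty$,
\[
(\ud k_\beta,k_1,\bar k_\beta)\nearrow2\big(\sqrt{d\theta_0},\sqrt{d(a-b)},\sqrt{da}\big),\qquad
(\ud k_\mu,k_2,\bar k_\mu)\nearrow2\big(1,\sqrt{\theta_1},\sqrt{1+ac}\big).
\]
So \eqref{pers} and part (i) give \cite[Theorem 6.1]{WZ}. If $da<1$, part (ii) applies for large $\mu$, and with Theorem \ref{main} it gives \cite[Theorem 6.2]{WZ}. If $d\theta_0>1+ac$, part (iii) applies for large $\beta$, and with \eqref{pers} it gives \cite[Theorem 6.3]{WZ}. In these statements the time after which a density vanishes beyond a given ray is understood to depend on $\beta$ and $\mu$.

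\section{Discussion}

{\bf(A)} The condition $a>b(1+ac)$ has two roles in Theorem \ref{main}. It leaves the prey a positive growth rate $\theta_0$ under the heaviest predation possible in the long run, which is all that Lemma \ref{low} needs. It also implies $bc<1$, so that self-limitation dominates the interaction, which is all that Lemma \ref{conv} needs. Neither lemma compares $g$ with $h$, so crossings of the fronts play no part.

{\bf(B)} An observer moving more slowly than $\min\{\ud k_\beta,\ud k_\mu\}$ sees the populations reach their balance exponentially fast. When the two intervals in Theorem \ref{speed}(i) are disjoint, the faster species has exactly the speed it would have alone. Results of this kind for competing species can be found in \cite{DW,LHW}. We have not determined the exact speed of the slower species, and we do not claim that the range of $k_0$ in Theorem \ref{main} is optimal.

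\section*{Appendix. Existence, uniqueness and estimates}

Here we reprove \cite[Theorems 2.1 and 2.2]{WZ}. A barrier at the front, of the kind used in \cite{DLin}, lets us apply Schauder's fixed point theorem on an arbitrary time interval. Uniqueness comes from the classical $L^1$ contraction for the Stefan problem (see \cite{V}). We use the standard $L^p$ and Schauder theories of linear parabolic equations \cite{Lie}. Write $D_T^g=\{0<t<T,\ 0<x<g(t)\}$.

\begin{theoA}
Assume \eqref{data}, and let $0<\alpha<1$ and $p>3/(1-\alpha)$. For every $T>0$, problem \eqref{P} has exactly one solution in $W^{1,2}_p(D_T^g)\times W^{1,2}_p(D_T^h)\times[C^{1+\alpha/2}([0,T])]^2$. Locally in $t>0$, the densities are $C^{1+\alpha/2,\,2+\alpha}$ up to the lateral boundaries, and $g,h\in C^{1+(1+\alpha)/2}$. The densities are positive behind their fronts, $g',h'>0$ for $t>0$, and
\[
\sup_{t\ge1}\big(\|u(t,\cdot)\|_{C^1([0,g(t)])}+\|v(t,\cdot)\|_{C^1([0,h(t)])}\big)+\|(g',h')\|_{C^{\alpha/2}([1,\infty))}\le C.
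\]
Here $C$ depends only on $\alpha$, $p$, the constants in \eqref{P} and the $W^2_p$ norms of $u_0,v_0$. The norm of the solution on $[0,T]$ is bounded in terms of these quantities and $T$.
\end{theoA}

In \cite{WZ} the $C^{1+(1+\alpha)/2}$ regularity of the fronts is written on $[0,\infty)$. We assert it for $t>0$ only, since at $t=0$ it calls for a compatibility condition not contained in \eqref{data}.

\medskip
{\bf Proof}. {\it Step 1: Existence}. Let $f_1,f_2$ be the reaction terms, $M_1=\max\{a,\|u_0\|_\infty\}$ and $M_2=\max\{1+cM_1,\|v_0\|_\infty\}$. For large $H$ we have $0\le f_1+Hu\le HM_1$ and $0\le f_2+Hv\le HM_2$ on $[0,M_1]\times[0,M_2]$. Choose $\lambda>0$ with
\[
\min\{d,1\}\lambda^2\ge H,\qquad \lambda M_1\ge\|u_0'\|_\infty,\qquad \lambda M_2\ge\|v_0'\|_\infty,
\]
and put $P=2\lambda\max\{\beta M_1,\mu M_2\}$. Let $X$ be the closed convex set of all
\[
(\hat u,\hat v,g,h)\in[C([0,T]\times[0,g_0+PT])]^2\times[C^1([0,T])]^2
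\]
with $0\le\hat u\le M_1$, $0\le\hat v\le M_2$, $g(0)=g_0$, $h(0)=h_0$ and $0\le g',h'\le P$. Given an element of $X$, solve
\[
u_t-du_{xx}+Hu=f_1(\hat u,\hat v)+H\hat u\ \text{ in } D_T^g,\qquad u_x(t,0)=u(t,g(t))=0,\qquad u(0,\cdot)=u_0 .
\]
In the variable $x/g(t)$, the $L^p$ theory gives a unique solution, bounded in $W^{1,2}_p\subset C^{(1+\alpha)/2,\,1+\alpha}$ uniformly on $X$. Since $g'\ge0$ and $2(1-e^{-y})\ge\min\{y,1\}$ for $y\ge0$, the choice of $\lambda$ and the maximum principle give
\[
0\le u\le M_1,\qquad u\le2M_1\big(1-e^{-\lambda(g(t)-x)}\big).
\]
Hence $\tilde g(t)=g_0-\beta\int_0^tu_x(\tau,g(\tau))\,{\rm d}\tau$ satisfies $0\le\tilde g'\le P$. Define $v$ and $\tilde h$ in the same way, and extend $u,v$ by zero. The map $(\hat u,\hat v,g,h)\mapsto(u,v,\tilde g,\tilde h)$ sends $X$ into itself. Its image is precompact by the H\"older bounds, and it is continuous by the uniform bounds and uniqueness for the linear problems. A fixed point solves \eqref{P} on $[0,T]$.

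{\it Step 2: Uniqueness}. Take two solutions; their densities are nonnegative by the maximum principle. Put $W=u_1-u_2$, $G=g_1-g_2$ and $\phi_n=\tanh(n^2W+nG)$. Multiply the equation of $u_i$ by $\phi_n$, integrate over $(0,g_i(t))$ and subtract. As $W_x\phi_{nx}\ge0$, for almost every $t$ we get
\[
\int_0^\infty W_t\phi_n\,{\rm d}x+\frac d\beta\big[g_1'\phi_n(t,g_1)-g_2'\phi_n(t,g_2)\big]\le C\big(\|u_1-u_2\|_{L^1}+\|v_1-v_2\|_{L^1}\big).
\]
At either front $W$ is zero or has the sign of $G$, so $\phi_n(t,g_i)\to\operatorname{sgn}G$. Also $W_t\phi_n\to|W|_t$ almost everywhere, since $W_t=0$ almost everywhere on $\{W=0\}$. Thus
\[
\frac{\rm d}{{\rm d}t}\Big(\|u_1-u_2\|_{L^1}+\frac d\beta|g_1-g_2|\Big)\le C\big(\|u_1-u_2\|_{L^1}+\|v_1-v_2\|_{L^1}\big).
\]
Adding the analogous inequality for $(v,h)$ and using Gronwall's lemma, we see that the solutions coincide. In particular, the solutions for different $T$ form one global solution.

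{\it Step 3: Estimates}. The constants $M_1,M_2,P$ do not depend on $T$. For $\tau\ge1$ and $|t-\tau|\le1$, the function $\tilde u(t,y)=u(t,yg(t)/g(\tau))$ satisfies
\[
\tilde u_t-d\,\frac{g^2(\tau)}{g^2(t)}\,\tilde u_{yy}-\frac{yg'(t)}{g(t)}\,\tilde u_y=f_1,\qquad \tilde u_y(t,0)=\tilde u(t,g(\tau))=0 .
\]
Because $g\ge g_0$ and $0\le g'\le P$, the leading coefficient is Lipschitz and lies between two positive constants, and the drift and $f_1$ are bounded, all uniformly in $\tau$. Interior and boundary $L^p$ estimates on intervals of length $g_0/2$ bound $\tilde u$ in $C^{(1+\alpha)/2,\,1+\alpha}([\tau,\tau+1]\times[0,g(\tau)])$ independently of $\tau$. With the Stefan condition this gives the uniform estimate for $(u,g)$, and $(v,h)$ is treated alike. By Step 1 the coefficients and right-hand sides belong to $C^{\alpha/2,\,\alpha}$, so the Schauder theory gives the stated regularity for $t>0$. The strict signs follow from the strong maximum principle and Hopf's lemma. \hfill$\Box$

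\end{document}
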